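\documentclass[amsmath,amssymb,10pt,prd,onecolumn,nofootinbib]{revtex4}
\begin{document}

\title{Joule-Thomson expansion of static and rotating black holes in metric-affine gravity:\\ bounds on the inversion temperature and its stability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Joule-Thomson expansion of anti-de Sitter black holes in metric-affine gravity, for arbitrary angular momentum $J$ and for both signs of the effective squared charge $\mathcal Q$ produced by the electromagnetic, torsion and nonmetricity fields. The family contains the Kerr-Newman-AdS black hole, whose inversion curve has been examined numerically. We prove that whenever $J\neq0$ or $\mathcal Q>0$ there is exactly one inversion curve, and that the temperature and the mass increase strictly along it. For $\mathcal Q\ge0$ the minimum inversion temperature obeys $T_i^{\min}\ge T_c/2$, where $T_c$ is the critical temperature, with equality only for $J=0$. For either sign we prove $T_i^{\min}<0.51\,T_c$, and the constant cannot be lowered to $0.509$. For $\mathcal Q<0$ the ratio takes every value in $(0,1/2]$. Finally, we show that the inversion curve meets the small/large black hole transition exactly once and is metastable below the meeting point. Thus $T_i^{\min}$ is never approached by globally stable black holes. In the static case the lowest stable inversion temperature is $[(7\sqrt{21}-27)/18]^{1/2}\,T_c$.
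\end{abstract}
\maketitle

\section{Introduction}

Black holes (BHs) in anti-de Sitter (AdS) space behave in many respects like ordinary fluids. When the cosmological constant is read as a pressure, the BH mass becomes an enthalpy \cite{KRT}. Charged and rotating BHs have a first-order transition between a small and a large phase, which ends at a critical point of van der Waals type \cite{CEJM,CCK,KM}. The coexistence curve of the Reissner-Nordstr\"om-AdS (RN-AdS) BH was found in \cite{SS}. The critical point of Kerr-AdS was obtained analytically in \cite{WCL}, that of Kerr-Newman-AdS (KN-AdS) was fitted numerically in \cite{CWL}, and coexistence at slow rotation was solved in \cite{CF}. Recently Lee, Lee and Thakur \cite{LLT} used the common tangent to the enthalpy to obtain the exact coexisting entropies and latent heat of KN-AdS.

The Joule-Thomson expansion of a BH is a decrease of the pressure at constant mass. \"Okc\"u and Ayd{\i}ner showed that the minimum inversion temperature $T_i^{\min}$ of RN-AdS is half of the critical temperature $T_c$ \cite{OA1}, and that the ratio is about $0.5046$ for Kerr-AdS \cite{OA2}. The work closest to ours is that of Zhao, Xiu and Li \cite{ZXL}, who derived the inversion equation of KN-AdS. They observed numerically that it gives a single increasing curve. From a quotient of two fitting formulas they estimated that $T_i^{\min}/T_c$ lies between $0.4997$ and $0.5096$. Such properties are not automatic: the ratio changes with the dimension \cite{Mo}, and the inversion curve need not be monotonic in modified gravity \cite{CKG}.

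In metric-affine gravity, Yasir, Xia, Javed and Mustafa \cite{YXJM} calculated the Joule-Thomson coefficient of the static BH of Ref.~\cite{BCG} and plotted inversion curves for selected values of its charges. These charges enter the metric through one combination $\mathcal Q$, which replaces the squared electric charge and can be negative.

In this paper we treat all values of $\mathcal Q$ and of the angular momentum $J$ analytically, with no slow-rotation expansion and no fitting. We prove the uniqueness and monotonicity of the inversion curve. We prove bounds on $T_i^{\min}/T_c$, which show that the fitted values below $1/2$ do not occur in KN-AdS, whereas a negative $\mathcal Q$ can make the ratio arbitrarily small. We also determine which part of the inversion curve is globally stable. To our knowledge these statements have not been proved before, even for KN-AdS.

The paper is arranged as follows. Section II recalls the BH solutions. Section III gives the thermodynamic quantities, a stability criterion and the critical point. Section IV contains the results on the Joule-Thomson expansion, and Section V summarizes them.

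\section{A Brief Review of the Black Hole Solutions}

In metric-affine gravity the connection is independent of the metric. Its torsion and nonmetricity can carry spin, dilation and shear charges $\kappa_{\rm s}$, $\kappa_{\rm d}$ and $\kappa_{\rm sh}$. We consider the line element
\begin{equation}\label{metric}
ds^2=-\frac{\Delta}{\varrho^2}\Big(dt-\frac{a\sin^2\vartheta}{\Xi}d\phi\Big)^2+\frac{\varrho^2}{\Delta}dr^2+\frac{\varrho^2}{\Delta_\vartheta}d\vartheta^2+\frac{\Delta_\vartheta\sin^2\vartheta}{\varrho^2}\Big(a\,dt-\frac{r^2+a^2}{\Xi}d\phi\Big)^2,
\end{equation}
where $\varrho^2=r^2+a^2\cos^2\vartheta$, $\Delta_\vartheta=1-pa^2\cos^2\vartheta$, $\Xi=1-pa^2$ and
\begin{equation}
\Delta=(r^2+a^2)(1+pr^2)-2mr+q,\qquad
q=d_1\kappa_{\rm s}^2-4e_1\kappa_{\rm d}^2-2f_1\kappa_{\rm sh}^2+q_e^2+q_m^2 .
\end{equation}
Here $d_1,e_1,f_1$ are coupling constants, $q_e,q_m$ are the electric and magnetic charges, and $p=8\pi P/3$ is the inverse square of the AdS radius. The pressure term in the mass formula of \cite{YXJM} has the opposite sign. Our sign is the one for which the static BH has $\partial M/\partial P=4\pi r_h^3/3$.

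For $a=0$, Eq.~(\ref{metric}) is the solution of Ref.~\cite{BCG} with all five charges. For $a\ne0$ and $\kappa_{\rm sh}=0$ it is the solution of Refs.~\cite{BG,BGJ}, which holds when the coupling between $a$ and $\kappa_{\rm s}$ is negligible. This is no restriction if $\kappa_{\rm s}=0$. In that case the Weyl vector is a Maxwell-like field, and $q<0$ when $4e_1\kappa_{\rm d}^2>q_e^2+q_m^2$. We do not assume that a rotating solution with shear charge exists. When the three $\kappa$'s vanish, the metric is KN-AdS.

\section{Thermodynamics}

As in \cite{YXJM}, we take the entropy to be a quarter of the horizon area. We use the standard assignments for the metric (\ref{metric}) \cite{CCK},
\begin{equation}\label{charges}
M=\frac m{\Xi^2},\qquad J=aM,\qquad \mathcal Q=\frac q{\Xi^2},\qquad S=\pi s=\frac{\pi(r_h^2+a^2)}{\Xi},\qquad T=\frac{\Delta'(r_h)}{4\pi(r_h^2+a^2)} .
\end{equation}
These define the system that we study, and $J$ and $\mathcal Q$ are held fixed throughout. The horizon equation reads $2Mr_h=s+\mathcal Q+ps^2$. Together with $r_h^2=s-a^2(1+ps)$ it gives
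\begin{equation}\label{F}
F\equiv4M^2=p^2s^3+2ps^2+(1+2p\mathcal Q)s+2\mathcal Q+4J^2p+\frac{k^2}{s},\qquad k=\sqrt{\mathcal Q^2+4J^2}.
\end{equation}
The first law gives $\tau\equiv\pi T=M_s$, where the subscripts $s$ and $p$ denote partial derivatives. This identity is algebraic in $q$, so it holds for both signs.

It is convenient to use the dimensionless variables
\begin{equation}
x=ps,\quad y=\frac{\mathcal Q}s,\quad z=\frac{4J^2}{s^2},\quad K=\frac ks=\sqrt{y^2+z},\quad u=1+x,\quad A=u+y,\quad t=1+3x-y .
\end{equation}
Then $F=sN$, $F_s=f$, $F_p=s^2v$, $F_{ss}=2g/s$ and $F_{sp}=2sn$, with
\begin{equation}\label{defs}
\begin{gathered}
N=A^2+uz,\qquad f=At-z=u^2+2xA-K^2,\\
v=2A+z,\qquad g=3x^2+2x+K^2,\qquad n=3x+2+y=A+u+x .
\end{gathered}
\end{equation}
In particular $\tau=f/(4\sqrt{sN})$.

We call a point $(s,p)$ with $p\ge0$ and $f>0$ a state. Every state has $A>0$, because $A\le0$ would give $y<0$, $t>0$ and $f\le0$. Hence $t$, $v$ and $n$ are positive as well. Every state is a BH. Indeed $r_h=sA/(2M)>0$, the inequality $M^2>pJ^2$ gives $\Xi>0$, and $r_h$ is the largest root of the convex function $\Delta$ because $\Delta'(r_h)>0$. For $k>0$ we have $F_{ss}>0$, so the states on an isobar fill an interval $s>s_e(p)$ that begins at the extremal BH.

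The thermodynamic volume $V=8\pi M_p/3$ always grows with the entropy, since
\begin{equation}\label{Msp}
\frac{M_{sp}}{M_s}=s\Big(\frac{2n}f-\frac v{2N}\Big)=\frac{s}{2fN}\Big\{6A^3+z\big[A^2+4A+4u(1+2x)\big]+z^2\Big\}>0 .
\end{equation}

If $J=0$ and $\mathcal Q\le0$, then $4\tau=1/r_h-\mathcal Q/r_h^3+3pr_h$ is strictly convex in $r_h$ and there is no critical point. We exclude this case unless it is mentioned explicitly. Up to scale, the remaining BHs are labeled by
\begin{equation}
\chi=\mathcal Q/k\in(-1,1],\qquad\text{or by}\qquad\delta=1+\chi .
\end{equation}
The static BH has $\chi=1$, Kerr-AdS has $\chi=0$, and KN-AdS lies between them.

\subsection{Gibbs Free Energy and Global Stability}

Let $p>0$. A state $s$ with Gibbs free energy $G=M-\tau s$ is globally stable if no BH with the same $T,P,J,\mathcal Q$ has a smaller free energy. Equivalently, the tangent line $L(s')=G+\tau s'$ nowhere exceeds $M(s')$.

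By Eq.~(\ref{F}), $4s'(M^2-L^2)$ is a quartic in $s'$ with a double root at $s'=s$. Its two leading coefficients and its constant term determine the remaining factor:
\begin{equation}\label{tangent}
4s'\big[M(s')^2-L(s')^2\big]=(s'-s)^2\Big[(ps'-K)^2+2p(u+K)(1-\Sigma)s'\Big],
\end{equation}
where $u$ and $K$ are evaluated at $s$ and
\begin{equation}\label{Sigma}
\Sigma=\frac{2\tau^2}{p(u+K)}=\frac{f^2}{8xN(u+K)} .
\end{equation}
Thus a state with $\Sigma\le1$ is globally stable. If $K>x$, the point $s'=K/p$ lies to the right of $s$, where $L>0$. Evaluating (\ref{tangent}) there shows that such a state is not globally stable when $\Sigma>1$, and that it coexists with a larger BH when $\Sigma=1$.

\subsection{Coexistence Curve and Critical Point}

For $\mathcal Q\ge0$ the exact solution of the common-tangent problem is due to \cite{LLT}. We derive the form that we need, including the range $\mathcal Q<0$.

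Suppose that $L$ touches $M$ at two states $s_1<s_2$, or at a critical point $s_1=s_2$, where $M_{ss}=M_{sss}=0$. The quartic is then a perfect square,
\begin{equation}
4s(M^2-L^2)=(ps^2-bs+k)^2,\qquad b=p(s_1+s_2)>0 .
\end{equation}
With $c=1+b$, a comparison of coefficients yields
\begin{equation}\label{coef}
2\tau^2=pc,\qquad 8G\tau=1-b^2-2p(k-\mathcal Q),\qquad 4G^2=2\mathcal Q+2bk+4J^2p .
\end{equation}
Choose units in which $k=1+\epsilon$, $\mathcal Q=1-\epsilon$ and $J^2=\epsilon$, so that $\delta=2/(1+\epsilon)$. Put $h=p/\tau$, $D=1+\epsilon h^2$, $\rho=c/(2D)$ and $\eta=1-\rho$. The first two equations give $\tau=\rho hD$ and $2hG=2-(1+\rho)D$, and the third reduces to $\eta^2=4\rho h^2$. It follows that
\begin{equation}\label{signs}
4h^2L(s_1)L(s_2)=\eta D\big[(1+3\rho)D-1-\rho\big],\qquad h\big[L(s_1)+L(s_2)\big]=1-\eta D .
\end{equation}
Since $L=M>0$ at both points and $D\geq1$, we must have $0<\eta<1$. Therefore
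\begin{equation}\label{coex}
c=2(1-\eta)+\frac{\epsilon\eta^2}2,\qquad p=\frac{c\eta^2}{8(1-\eta)},\qquad \tau=\frac{c\eta}{4\sqrt{1-\eta}},
\end{equation}
and the discriminant is given by
\begin{equation}\label{E}
(1-\eta)(b^2-4pk)=1-E(\eta),\qquad E(\eta)=\eta\Big(c^2+\frac{\eta c}2+1\Big).
\end{equation}

Real roots require $E\le1$, which excludes $\eta\ge1/2$ because $c>1$. On $0<\eta<1/2$, Eq.~(\ref{coex}) gives $c>1$ and $\eta c'=2c-4+2\eta\ge c-2$. Hence
\begin{equation}
E'\ge(3c-1)(c-1)+\tfrac12\eta(3c-2)>0,\qquad (c\eta)'\ge2(c-1)>0 .
\end{equation}
So $E=1$ has a single root $\eta_c$ in this interval. It satisfies $\eta_c\le1/3$, and the corresponding $b$ satisfies $b\ge1/3$, with equalities only for $\epsilon=0$.

Conversely, for $0<\eta\le\eta_c$ these formulas solve (\ref{coef}) with real positive $s_1,s_2$. Both expressions in (\ref{signs}) are positive, because $E\le1$ gives $\eta c^2<\rho$ and so $\eta D<1$. Thus $L$ touches $M$ rather than $-M$. For every $\chi\in(-1,1]$ there is consequently one coexistence curve, along which $P$ and $T$ increase up to the unique critical point $\eta=\eta_c$.

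For the critical point we now change to units $k=1$. Then $p_c=b^2/4$, and
\begin{equation}\label{Y}
Y\equiv\frac1{8\tau_c^2}=\frac1{b^2c}=\delta\Big(\frac1{\eta_c}+\frac1{2c}\Big).
\end{equation}
The last form follows from $b^2=4pk=c\eta_c^2/[\delta(1-\eta_c)]$ and $E=1$. We also need a relation that does not contain $\eta_c$. In terms of $w=(1-\chi)b^2/(2c)\ge0$, Eq.~(\ref{coef}) gives $8G\tau=c(1-b-w)$ and $4b^2G^2=c(2b^2-4w+b^2w-cw^2)$. Eliminating $G$, we get
\begin{equation}\label{w}
(3+2b)w^2+2(3+b-b^2)w-(3b-1)c=0 .
\end{equation}

\section{Joule-Thomson Expansion}

A BH cools during the expansion if $\mu_{JT}=(\partial T/\partial P)_M$ is positive, and it heats if $\mu_{JT}$ is negative. As noticed in \cite{ZXL}, the calculation is simplest in terms of $V/T\propto F_p/F_s$. One finds
\begin{equation}\label{mu}
\mu_{JT}=\frac83\Big(M_{sp}-\frac{M_{ss}M_p}{M_s}\Big)=\frac{W}{3Mf},\qquad W=F_{sp}F_s-F_{ss}F_p=2s(nf-gv),
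\end{equation}
where
\begin{equation}\label{inv}
nf-gv=A^2(2+3x-3y)-z(3x^2+7x+4+3y+K^2).
\end{equation}
For $J=0$ and $\mathcal Q\le0$ this is positive, so those BHs always cool and have no inversion curve. We now turn to all the other cases.

\subsection{Inversion and Isenthalpic Curves}

At a state with $W=0$ we define
\begin{equation}
\lambda=\frac fv=\frac gn>0,\qquad \ell=\lambda-x=\frac{K^2-xy}n .
\end{equation}
From (\ref{F}) we have $F_{ssp}=12x+4$, $F_{sss}=6(x^2-K^2)/s^2$, $F_{spp}=6s^2$ and $F_{pp}=2s^3$. Using also the identity $n^2-g=(3x+2)v-3uz$, we obtain
\begin{equation}\label{BC}
\begin{aligned}
W_s&=2vB, & B&=(6x+2)\lambda+3(K^2-x^2),\\
W_p&=2s^2vC,\qquad & C&=3\lambda+2-6uz/v .
\end{aligned}
\end{equation}
Because $|y|\le K$,
\begin{equation}
nB=12x^2+4x+(2+3n)K^2+3x(3x^2-xy+2K^2)>0 .
\end{equation}
Hence $W$ increases through each of its zeros on an isobar. It is negative at the extremal point, where $f=0$, and by (\ref{inv}) it is positive for large $s$. Every isobar $p\ge0$ therefore has exactly one inversion point $s_i(p)$, which depends smoothly on $p$. Smaller BHs heat and larger BHs cool.

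Equations (\ref{Msp}) and (\ref{mu}) also show that $M_{ss}>0$ for $s_e<s\le s_i$. So the heat capacity $C_P$ is positive in the whole heating region and on the inversion curve.

Along the curve we have $ds_i/dp=-s^2C/B$ and $M_{ss}=M_{sp}M_s/M_p$. The inversion mass and temperature therefore obey
\begin{equation}\label{slopes}
\frac{dM_i}{dp}=M_p\frac\Gamma B,\qquad \frac{d\tau_i}{dp}=M_{sp}\frac\Gamma B,\qquad
\Gamma=B-\lambda C=3(K^2-\ell^2)+\frac{6u\lambda z}v .
\end{equation}
The condition $f>0$ gives $K^2<u^2+2xA<(u+A)^2$, that is, $K+x<n$. Thus $|\ell|\le K(K+x)/n<K$ and $\Gamma>0$. We conclude that
\begin{equation}\label{R1}
\frac{dT_i}{dP}>0\quad\text{and}\quad\frac{dM_i}{dP}>0\qquad\text{for all }P\ge0 .
\end{equation}
The inversion curve neither closes nor has a second branch, and its lowest temperature is $T_i^{\min}=T_i(0)$. The sign of $\mu_{JT}$ is the sign of $M-M_i(P)$. An isenthalpic curve therefore meets the inversion curve at most once, and it has its maximum temperature there.

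\subsection{Minimum Inversion Temperature}

We now bound $R=T_i^{\min}/T_c$, in units $k=1$. Decimals in this subsection are exact unless they are followed by dots or occur in an inequality.

At $p=0$ the states are $s>1$, and $W=2\Pi/s^3$ with
\begin{equation}\label{Pi}
\Pi(s)=2s^4+\chi s^3-4s^2-3\chi s-1+\chi^2=s(s-1)^2(2s+3)-\delta(s+1)^2(2-s)+\delta^2 .
\end{equation}
The temperature is given by
\begin{equation}\label{X}
X(s)\equiv\frac1{16\tau^2}=\frac{s^3}{(s+1)^2}+2\delta\varphi^2,\qquad \varphi=\frac{s^2}{s^2-1},
\qquad\text{so that}\qquad R^2=\frac{Y}{2X(s_i)} .
\end{equation}
Both $\Pi$ and $X$ are convex for $s>1$. For $X$, the first term has second derivative $6s/(s+1)^4$, and $\varphi$ is positive and convex. Moreover $X$ decreases on $(1,s_i]$, since $C_P>0$ there. At $s=3/2$ we have
\begin{equation}\label{values}
\Pi=-(1-\chi)(\chi-\tfrac18),\quad \Pi'=15+3.75\chi,\quad X=7.02+6.48\chi,\quad X'=-13.176-13.824\chi .
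\end{equation}
For $\chi=1$ one has $s_i=3/2$ and $b=1/3$, which reproduces $R=1/2$ \cite{OA1}. For other $\chi$ we compare $X(s_i)$ and $Y$ with the same linear function of $\chi$.

\medskip\noindent\emph{Lower bound for $0\le\chi<1$.}
If $\chi\ge1/8$, then $\Pi(3/2)\le0$, so $s_i\ge3/2$ and $X(s_i)\le7.02+6.48\chi$. If $0\le\chi\le1/8$, then $\Pi(1.49)<-0.02-1.16\chi+\chi^2<0$, so $X(s_i)<X(1.49)<7.156+6.622\chi$. In both ranges
\begin{equation}\label{Xup}
X(s_i)\le0.9\,(8+7\chi).
\end{equation}
At the critical point, Eq.~(\ref{Y}) gives $Y>3$, so $1/3<b<1/2$. Since $\chi\ge0$, we have $w^2\le wb^2/(2c)$, and (\ref{w}) yields
\begin{equation}
w\ge\frac{2(3b-1)c^2}{12+16b+3b^2-2b^3}.
\end{equation}
Consequently
\begin{align}
\frac{20}9-b^2c\,(8+7\chi)&=14c^2w-\frac59(3b-1)(3b+2)^2\nonumber\\
&\ge\frac{(3b-1)(12-32b-48b^2+148b^3+237b^4+90b^5)}{9\,(12+16b+3b^2-2b^3)}>0 .
\end{align}
The last step holds because, for $b\ge1/3$, we have $148b^3>48b^2$ and the function $12-32b+237b^4$ is positive and increasing. Hence $Y>0.45\,(8+7\chi)$. With (\ref{Xup}) this gives $R>1/2$.

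\medskip\noindent\emph{Upper bound for $-0.7\le\chi\le1$.}
Convexity gives $s_i-3/2\le-\Pi/\Pi'$ and $X(s_i)\ge X+X'(s_i-3/2)$, with the values (\ref{values}) on the right. In this range $X'<0<\Pi'$. Writing $d=\chi-0.4\ge-1.1$, we find
\begin{align}
(15+3.75\chi)\big[X(s_i)-7.02-6\chi\big]&\ge13.824\chi^3-0.576\chi^2-5.895\chi+1.647\nonumber\\
&=0.081576+0.27972\,d+(16.0128+13.824\,d)\,d^2\nonumber\\
&\ge0.081576+0.27972\,d+0.8\,d^2>0 ,\label{Xlow}
\end{align}
since the last quadratic has a negative discriminant.

Next let $w_1=(1.085\,b^2c-0.1602)/c^2$, which is positive for $b\ge1/3$. The left side of (\ref{w}), evaluated at $w_1$ and multiplied by $c^4$, is
\begin{align}
Z(b)={}&0.11579212-0.19147192\,b-0.814502\,b^2+0.28223\,b^3\nonumber\\
&+2.026807\,b^4+1.9278\,b^5+0.900575\,b^6+0.18445\,b^7 .
\end{align}
The function $Z''$ increases for $b>0$, and $Z''(1/3)>3$. Also $Z(0.4)>0.00256$ and $0<Z'(0.4)<0.119$. Taylor's formula about $b=0.4$ then gives $Z(b)>0.00256-0.119^2/6>0$ for all $b\ge1/3$. The quadratic (\ref{w}) is thus positive at $w_1$ and nonpositive on $[0,w]$, so $w<w_1$. Therefore
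\begin{equation}
b^2c\,(7.02+6\chi)=13.02\,b^2c-12c^2w>1.9224 .
\end{equation}
Together with (\ref{Xlow}) this gives $R^2<1/3.8448<0.51^2$.

\medskip\noindent\emph{Upper bound for $-1<\chi\le-0.7$.}
Here $\delta\le0.3$ and $\epsilon\ge17/3$, so $E(1/4)>1$ and $\eta_c<1/4$. The equation $E=1$ then gives $c^2+c/8>3$, so $c>5/3$. Multiplying the two expressions for $Y$ in (\ref{Y}), we get
\begin{equation}
\frac{Y^2}\delta=\frac{c+\eta_c/2+1/c+1/(2c^2)}{(c-1)^2}<5.8,\qquad\text{so}\qquad Y<2.41\sqrt\delta .
\end{equation}
Since $\Pi(3/2)>0$, the root $s=s_i$ lies in $(1,3/2)$. On this interval $(2s+3)/(2-s)\ge5s$ and $(s+1)^2\le25s/6$. The second form of (\ref{Pi}) gives $\delta>5s^2(s-1)^2/(s+1)^2$, and hence
\begin{equation}
\delta\varphi^4>5\Big(\frac6{25}\Big)^3\frac{s^7}{(s-1)^2}>4.5,
\end{equation}
the minimum of the middle expression being at $s=7/5$. Thus $X(s_i)>1/4+4.24\sqrt\delta>4.69\sqrt\delta$, and $R^2<2.41/9.38<0.51^2$.

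\medskip
We have proved that
\begin{equation}\label{R2}
\frac{T_i^{\min}}{T_c}\ge\frac12\quad\text{for }\mathcal Q\ge0,\qquad\qquad
\frac{T_i^{\min}}{T_c}<0.51\quad\text{for either sign of }\mathcal Q,
\end{equation}
with equality in the first bound exactly when $J=0$.

The constant in the second bound is within $10^{-3}$ of the best possible one. To see this, take $\eta_c=8/25$. Equations (\ref{coex}), (\ref{E}) and (\ref{Y}) give $c=1.37993\ldots$, $\delta=1.43958\ldots$ and $Y>5.02$. Also $\Pi(1.51)<0$, so $X(s_i)<X(1.51)<9.682$ and $R>0.509$. This agrees with the fitted maximum $0.5096$ of \cite{ZXL}. Their fitted minimum $0.4997$ is an artifact of the fit.

No positive lower bound survives for $\mathcal Q<0$. As $\delta\to0$, Eq.~(\ref{Pi}) gives $s_i\to1$ and $\delta\sim5(s_i-1)^2/4$, so that $X(s_i)\to1/4+5/8=7/8$. At the same time $\epsilon\to\infty$ and $\eta_c\to0$, and $E=1$ gives $c^2\sim1/\eta_c$. Equation (\ref{Y}) becomes $Y\sim c^{-3}\sim\delta c^2$, whence $Y\sim\delta^{3/5}$. Since $\delta\sim2J^2/\mathcal Q^2$,
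\begin{equation}\label{R3}
\frac{T_i^{\min}}{T_c}\sim\frac2{\sqrt7}\Big(\frac{2J^2}{\mathcal Q^2}\Big)^{3/10}\qquad\text{as }J\to0\text{ at fixed }\mathcal Q<0 .
\end{equation}
The ratio is continuous in $\chi$, because $s_i$ and $\eta_c$ are simple roots, and it exceeds $1/2$ at $\chi=0$. It therefore takes every value in $(0,1/2]$ on $-1<\chi<0$.

\subsection{Stability Along the Inversion Curve}

A positive heat capacity ensures only local stability. To decide global stability we follow the function $\Sigma$ of Eq.~(\ref{Sigma}) along the inversion curve. We show that it decreases strictly wherever $\Sigma\ge1$.

\medskip\noindent\emph{Two estimates on the curve.}
Suppose that $K\le1/2$. Then $f-g=1+2x+2xy-2K^2\ge x+1/2$ and $n\ge3(x+1/2)$, so $n(f-g)>g$. Also $v-n=y+z-x\le3/4$. These give $nf-gv=n(f-g)-g(v-n)>0$. Hence $K>1/2$ at every inversion point.

Now put $\theta=uz/A^2$, so that $N=A^2(1+\theta)$. We insert $K^2<u^2+2xA$ in the vanishing expression (\ref{inv}) and obtain
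\begin{equation}
\theta>\frac{2+3x-3y}{5+6x+(3+2x)y/u}\qquad\text{whenever }2+3x-3y>0 .
\end{equation}
Since $2\le(3+2x)/u\le3$, it follows that
\begin{equation}\label{theta}
\theta>\frac{2+3x-3y}{5+6x+2y}>\frac25\quad(y<0),\qquad\qquad \theta>\frac13\quad(0\le y\le x/4).
\end{equation}

\medskip\noindent\emph{Location of the points with $\Sigma\ge1$.}
From $0<f\le At$ we have $\Sigma\le t^2/[8x(1+\theta)(u+K)]$, where $u+K>x+3/2$. Let $x\ge1/4$. For $y\ge x/4$ and for $0\le y\le x/4$ we get, respectively,
\begin{equation}
\Sigma<\frac{(1+11x/4)^2}{12x+8x^2}<1,\qquad\qquad \Sigma<\frac{3(1+3x)^2}{4(12x+8x^2)}<1 .
\end{equation}
For $y<0$ we use three bounds. Equation (\ref{theta}) gives $1+\theta>(7+9x)/(5+6x+2y)$. The inequality of arithmetic and geometric means gives $t(5+6x+2y)\le(7+12x)^2/8$. Finally, $t\le u+K+2x$ gives $t/(u+K)<(3+6x)/(3+2x)$. Therefore
\begin{equation}
\Sigma<\frac{(7+12x)^2(3+6x)}{64x(7+9x)(3+2x)}<1,
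\end{equation}
because the denominator exceeds the numerator by $288x^3+1184x^2+546x-147>0$.

Thus $\Sigma\ge1$ forces $x<1/4$. Then $K>x$, so $\ell>0$, and the identity $\ell v=f-xv=u^2-K^2-xz$ gives $K<u$. Altogether,
\begin{equation}\label{region}
\Sigma\ge1\quad\Longrightarrow\quad x<\tfrac14,\qquad \tfrac12<K<u,\qquad 0<\ell<K .
\end{equation}

\medskip\noindent\emph{Slope of the curve at these points.}
Assume $\Sigma\ge1$ and let $\sigma=d\ln\tau_i/d\ln p$. Equations (\ref{Msp}) and (\ref{slopes}) give $0<\sigma<2xn\Gamma/(fB)$. We also have
\begin{equation}
n(K-\ell)=2AK-(K+y)(K-x)\le2AK,
\end{equation}
so that $fn\Gamma\le6A^2[tK(K+\ell)+\theta g\lambda]$. Multiplying the bound on $\sigma$ by $2\Sigma$, we find
\begin{equation}\label{sig}
2\sigma\le2\sigma\Sigma<\frac{\alpha+\theta\beta}{1+\theta},\qquad \alpha=\frac{3tK(K+\ell)}{B(u+K)},\qquad \beta=\frac{3g\lambda}{B(u+K)} .
\end{equation}

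We first show that $\beta\le1/2$. At fixed $x$ and $K$, the expression $B(u+K)-6g\lambda$ is an affine function of $\lambda\in[0,K+x]$. It is positive at $\lambda=0$. At $\lambda=K+x$ it equals $K+x$ times
\begin{equation}
3K(u-K)+(3x+2)K+2-7x-15x^2>3-\tfrac{11}2x-15x^2>0,
\end{equation}
where we used (\ref{region}). It is therefore positive on the whole interval.

To bound $\alpha$ we use the identity
\begin{equation}
2B-5(K+x)(K+\ell)=(K-\ell)(K-x)+2\lambda\big[x+2(u-K)\big]>0,
\end{equation}
which gives $\alpha<6tK/[5(K+x)(u+K)]$. If $y\ge0$, then $t\le1+3x$ and
\begin{equation}
5(K+x)(u+K)-6K(1+3x)=K(5K-1-3x)+5x(u-K)>0,
\end{equation}
so $\alpha<1$. If $y<0$, then $t\le u+K+2x\le(u+K)(K+x)/K$, so $\alpha<6/5$, while $\theta>2/5$ by (\ref{theta}). In both cases $\alpha+\theta\beta<1+\theta$, and (\ref{sig}) gives $2\sigma<1$.

\medskip\noindent\emph{The threshold.}
Differentiating (\ref{Sigma}) along the curve, we obtain
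\begin{equation}
\frac{d\ln\Sigma}{d\ln p}=2\sigma-1-\frac x{u+K}\Big[1+\frac{(K-x)C}B\Big].
\end{equation}
In the region (\ref{region}), the identity $(u-\ell)v=A^2+2uz$ implies $6uz/v<3u$, so $C>3x+2-3u=-1$. Also $B>3(K^2-x^2)>K-x$. The square bracket is thus positive, and $\Sigma$ decreases strictly wherever $\Sigma\ge1$.

As $p\to0$ we have $\Sigma\to\infty$, because $\tau_i(0)>0$. On the other hand, (\ref{region}) shows that $\Sigma<1$ once $pk=xK\ge5/16$. Hence $\Sigma=1$ at exactly one pressure $P_*$, with $\Sigma>1$ below it and $\Sigma<1$ above it.

Since $K>x$ for $P\le P_*$, the criterion of Sec.~III\,A applies. The inversion state is metastable for $0<P<P_*$, it coexists with a larger BH at $P_*$, and it is globally stable for $P\geq P_*$. By (\ref{R1}) and the monotonicity of the coexistence curve, the lowest inversion temperature of a globally stable BH is $T_*=T_i(P_*)$, and
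\begin{equation}\label{R4}
0<P_*<P_c,\qquad T_i^{\min}<T_*<T_c .
\end{equation}

For the static BH of \cite{YXJM} with $\mathcal Q>0$ the threshold is explicit. The inversion curve is $y=x+2/3$, and $\Sigma=1$ becomes $(2x+1/3)^2=8x(2x+5/3)$, so $x=(2\sqrt{21}-9)/18$. Using $P/P_c=36xy$ and $(T/T_c)^2=27t^2y/8$, we find
\begin{equation}\label{R5}
\frac{P_*}{P_c}=\frac{19-4\sqrt{21}}3\simeq0.223,\qquad \frac{T_*}{T_c}=\sqrt{\frac{7\sqrt{21}-27}{18}}\simeq0.531 .
\end{equation}
These values lie on the known coexistence curve $2(T/T_c)^2=(P/P_c)(3-\sqrt{P/P_c})$ \cite{SS}, as they must.

\section{Conclusion}

We have analyzed the Joule-Thomson expansion of the static BH of metric-affine gravity and of its rotating extension, for all $J$ and $\mathcal Q$. The spin, dilation and shear charges act only through $\mathcal Q$, and its sign changes the behavior qualitatively. A static BH with $\mathcal Q\le0$ always cools. For all the other BHs we have established the following.
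\begin{itemize}
\item There is exactly one inversion curve. The heat capacity is positive on it, and the temperature and the mass increase strictly along it, Eq.~(\ref{R1}).

\item For $\mathcal Q\ge0$, and in particular for every KN-AdS BH, $1/2\le T_i^{\min}/T_c<0.51$. The lower bound is attained only without rotation, and the maximum of the ratio exceeds $0.509$.

\item For $\mathcal Q<0$ any nonzero rotation restores the critical point and the inversion curve. The upper bound $0.51$ still holds, but the ratio tends to zero according to Eq.~(\ref{R3}). Within this family, a ratio below $1/2$ therefore requires a metric-affine contribution that outweighs the electromagnetic charges.

\item The inversion curve is metastable below a single pressure $P_*<P_c$ and globally stable above it. For stable BHs the lowest inversion temperature is $T_*>T_i^{\min}$, which is given by Eq.~(\ref{R5}) in the static case.
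\end{itemize}
These results rest on the assignments (\ref{charges}), which we have not rederived from the metric-affine action. Stability here means thermodynamic stability at fixed $J$ and $\mathcal Q$. Dynamical stability, especially for $\mathcal Q<0$, and the effect of a sizable coupling between the spin charge and the rotation remain to be studied.

\begin{thebibliography}{99}
\bibitem{KRT} D. Kastor, S. Ray and J. Traschen, Class. Quant. Grav. \textbf{26}, 195011 (2009), arXiv:0904.2765.
\bibitem{CEJM} A. Chamblin, R. Emparan, C. V. Johnson and R. C. Myers, Phys. Rev. D \textbf{60}, 064018 (1999), arXiv:hep-th/9902170.
\bibitem{CCK} M. M. Caldarelli, G. Cognola and D. Klemm, Class. Quant. Grav. \textbf{17}, 399 (2000), arXiv:hep-th/9908022.
\bibitem{KM} D. Kubiz\v n\'ak and R. B. Mann, JHEP \textbf{07}, 033 (2012), arXiv:1205.0559.
\bibitem{SS} E. Spallucci and A. Smailagic, Phys. Lett. B \textbf{723}, 436 (2013), arXiv:1305.3379.
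\bibitem{WCL} S.-W. Wei, P. Cheng and Y.-X. Liu, \emph{Analytical and exact critical phenomena of $d$-dimensional singly spinning Kerr-AdS black holes}, arXiv:1510.00085.
\bibitem{CWL} P. Cheng, S.-W. Wei and Y.-X. Liu, \emph{Critical phenomena in the extended phase space of Kerr-Newman-AdS black holes}, arXiv:1603.08694.
\bibitem{CF} H.-M. Cui and Z.-Y. Fan, \emph{Analytical approach to criticality of AdS black holes}, arXiv:2506.20959.
\bibitem{LLT} B.-H. Lee, H. Lee and S. Thakur, \emph{Complex spinodals and supercritical crossovers in Kerr-Newman-AdS$_4$ black holes}, arXiv:2610.24978.
\bibitem{OA1} \"O. \"Okc\"u and E. Ayd{\i}ner, \emph{Joule-Thomson expansion of charged AdS black holes}, arXiv:1611.06327.
\bibitem{OA2} \"O. \"Okc\"u and E. Ayd{\i}ner, \emph{Joule-Thomson expansion of Kerr-AdS black holes}, arXiv:1709.06426.
\bibitem{ZXL} Z.-W. Zhao, Y.-H. Xiu and N. Li, \emph{On the throttling process of the Kerr-Newman-anti-de Sitter black holes in the extended phase space}, arXiv:1805.04861.
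\bibitem{Mo} J.-X. Mo, G.-Q. Li, S.-Q. Lan and X.-B. Xu, \emph{Joule-Thomson expansion of $d$-dimensional charged AdS black holes}, arXiv:1804.02650.
\bibitem{CKG} \emph{Phase transitions and Joule-Thomson expansion of a charged black hole in conformal Killing gravity}, arXiv:2612.14737.
\bibitem{YXJM} M. Yasir, T. Xia, F. Javed and G. Mustafa, \emph{Thermal analysis and Joule-Thomson expansion of black hole exhibiting metric-affine gravity}, arXiv:2305.13709.
\bibitem{BCG} S. Bahamonde, J. Chevrier and J. Gigante Valcarcel, JCAP \textbf{02}, 018 (2023), arXiv:2210.05998.
\bibitem{BG} S. Bahamonde and J. Gigante Valcarcel, \emph{Rotating Kerr-Newman space-times in metric-affine gravity}, arXiv:2108.12414.
\bibitem{BGJ} S. Bahamonde, J. Gigante Valcarcel and L. J\"arv, \emph{Pleba\'nski-Demia\'nski solutions with dynamical torsion and nonmetricity fields}, arXiv:2201.10532.
\end{thebibliography}

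\end{document}
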